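\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Fluctuating Landau equation by maximum-entropy closure]{The Fluctuating Homogeneous Landau Equation: Existence by Maximum-Entropy Closure}
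\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duong, He and Wu on the existence of probabilistic weak solutions to the homogeneous Landau equation with regularised thermal noise. The proof uses a single approximation, a Galerkin scheme for $\log f$. The approximate solutions are positive, conserve mass, momentum and energy, and satisfy the entropy inequality by the finite-dimensional It\^o formula. No coefficient is truncated and no diffusion is added. The argument needs no smallness of the noise, includes the endpoint $\gamma=-2$, and gives a pathwise entropy inequality at every time.
\end{abstract}

\subjclass[2020]{60H15; 35Q20; 35Q84}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A fluctuating kinetic equation supplements a deterministic kinetic model with a noise that accounts for the finite size of the particle system behind it. For the spatially homogeneous Landau equation, such a model was proposed by Duong, He and Wu \cite{DHW26}, who also proved that it has weak solutions. The purpose of this note is to give a short proof of their existence theorem.

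For a function of the velocity $v\in\R^d$ we abbreviate $f=f(v)$, $f_*=f(v_*)$ and $f_w=f(w)$. Let $\Pi_{z^\perp}$ be the orthogonal projection onto $z^\perp$, and put
\[
a(z)=|z|^{\gamma+2}\Pi_{z^\perp},\qquad b(z)=\nabla\cdot a(z)=(1-d)|z|^\gamma z .
\]
The Landau gradient is $\tn\phi=\Pi_{(v-v_*)^\perp}(\nabla\phi-(\nabla\phi)_*)$, and $\tn\cdot$ denotes minus its adjoint. The collision operator, the entropy and its dissipation are
\begin{gather*}
Q(f,f)=\tfrac12\tn\cdot\big(|v-v_*|^{\gamma+2}ff_*\tn\log f\big),\\
\cH(f)=\int_{\R^d}f\log f\dd v,\qquad
\cD(f)=\frac12\int_{\R^{2d}}|v-v_*|^{\gamma+2}ff_*|\tn\log f|^2\dd v\dd v_* .
\end{gather*}
Given vector fields $G_k(v,v_*)$, a regularisation $\sigma$ of the square root and independent Brownian motions $B^1,\dots,B^K$, we study the It\^o equation
\begin{equation}\label{eq:main}
\begin{aligned}
\mathrm df={}&Q(f,f)\dd t-\frac{\sqrt\eps}{2}\sum_{k=1}^K\tn\cdot\big(G_k\,\sigma(f)\sigma(f_*)\big)\dd B^k\\
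&+\frac{\kappa\eps}{2}\sum_{k=1}^K\tn\cdot\Big(G_k(v,v_*)\sigma'(f)\sigma(f_*)\,\tn\cdot\big(G_k(v,w)\sigma(f)\sigma(f_w)\big)\Big)\dd t .
\end{aligned}
\end{equation}
The equation in \cite[Theorem 1.1]{DHW26} is the case $\kappa=1$. The Stratonovich interpretation of the noise corresponds to $\kappa=\frac12$; see Appendix~\ref{app}. We treat both at once.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\gamma\in[-2,0)$, $T>0$, $\eps>0$ and $\kappa\ge\frac12$. Let Assumption~\ref{ass} hold and put $m=\|f_0\|_{L^1}$. Then \eqref{eq:main} has a probabilistic weak solution with initial datum $f_0$ in the sense of Definition~\ref{def:sol}. Almost surely, for every $t\in[0,T]$,
\begin{gather}
\int_{\R^d}(1,v)f_t\dd v=\int_{\R^d}(1,v)f_0\dd v,\qquad
\int_{\R^d}|v|^2f_t\dd v\le\int_{\R^d}|v|^2f_0\dd v,\label{eq:cons}\\
\cH(f_t)+\int_0^t\cD(f_s)\dd s\le\cH(f_0)+C\kappa\eps m^3t+\sqrt\eps\,M_t .\label{eq:ent}
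\end{gather}
Here $M$ is a continuous martingale with $M_0=0$ and quadratic variation $[M]_t\le Cm^4t$. The constant $C$ depends only on $d$, $K$, $\|\sigma'\|_{L^\infty}$ and $\max_k\|G_k\|_{W^{2,\infty}}$.
\end{theorem}

This contains \cite[Theorem 1.1]{DHW26}, where $\kappa=1$, $\gamma>-2$ and $\eps$ is small. Averaged and exponential entropy estimates, as in \cite[Theorem 6.1]{DHW26}, follow from \eqref{eq:ent}. For every $t\in[0,T]$ and $\lambda>0$,
\begin{gather*}
\E\,\cH(f_t)+\E\int_0^t\cD(f_s)\dd s\le\cH(f_0)+C\kappa\eps m^3t,\\
\E\exp\Big[\lambda\sup_{t\le T}\Big(\cH(f_t)+\int_0^t\cD(f_s)\dd s\Big)\Big]
\le2\exp\Big[\lambda\cH(f_0)+C\eps T\big(\lambda\kappa m^3+\lambda^2m^4\big)\Big].
\end{gather*}
For the second bound, write $M$ as a time-changed Brownian motion and use the reflection principle. Theorem 1.2 of \cite{DHW26} concerns a different equation, with a modified collision operator, and is not considered here.

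\subsection{Analytic obstacles and the strategy of the proof}

The only a priori estimate that the problem offers beyond \eqref{eq:cons} comes from the test function $\log f$. A linear Galerkin scheme does not admit this test function and does not preserve positivity. In \cite{DHW26} this is overcome by truncating the kernel, the mobility, the logarithm and $\sigma$, adding a viscosity, and taking three successive limits.

We instead choose a finite-dimensional space $V_n$ of test functions and look for $f$ with $\log f\in V_n$. The proof has three steps.
\begin{itemize}
\item \textbf{Step 1.} Imposing the weak formulation for $\phi\in V_n$ gives a stochastic differential equation for finitely many moments of $f$. Positivity is built in. The conservation laws hold because $1,v_i,|v|^2\in V_n$.
\item \textbf{Step 2.} Since $\log f\in V_n$, we can test with it. By the Cauchy--Schwarz inequality, the second-order It\^o term of the scheme is at most that of the full equation, so the last term of \eqref{eq:main} absorbs it. The resulting entropy inequality also excludes explosion.
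\item \textbf{Step 3.} We let $n\to\infty$. Tightness is needed only for the narrow topology of measures. After the Skorokhod representation, the entropy inequality holds uniformly in $n$ along almost every path, and a deterministic lemma gives strong $L^1$ convergence.
\end{itemize}
Because Step 3 is pathwise, it does not matter how the constant in the gradient estimate depends on the entropy. This is why we need neither the quantitative Fisher information bound nor the exponential moments used in \cite{DHW26}.

\subsection{Comments on the literature}

\textbf{Fluctuating equations.}
The model, the notion of solution and the existence theorem are due to \cite{DHW26}, which contains the only earlier proof known to us; see \cite{Wu26} for the wider programme. The cancellation between the It\^o term and the correction in the entropy balance appears in the work of Fehrman and Gess \cite{FG24} on Dean--Kawasaki equations, and in nonlocal form in \cite{DHW26}. Lemma~\ref{lem:entropy} is a version of that computation. We identify the limiting stochastic integrals through their brackets, as in \cite{HS12,DHW26}.

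\textbf{Entropy-based approximations.}
The ansatz $\log f\in V_n$ is Levermore's moment closure \cite{Lev96}, viewed as a Galerkin method in \cite{AvB16}. With polynomial moments of high degree the closure can fail to exist \cite{Junk98}. We avoid this by adding only bounded functions to $1,v_i,|v|^2$. Lemma~\ref{lem:family} is essentially classical convex duality for exponential families \cite{BN78,BL91}, and we include its proof. Projections of SPDEs onto exponential families are used in filtering \cite{BHL99}. Entropy variables are the basis of the existence method of \cite{Jue15}, which was extended to SPDEs in \cite{DHJKN21} with the help of a Wong--Zakai approximation and a regularised entropy. Our contribution is the observation that the closure, applied to the It\^o form of \eqref{eq:main}, inherits the entropy inequality and converges without any further approximation.

\textbf{The deterministic Landau equation.}
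The weak form of $Q$ and the square-root form of $\cD$ are taken from Villani \cite{Vil98}. Lemma~\ref{lem:grad} is a local, non-quantitative form of a known estimate \cite{Des15}, proved here by the classical ellipticity argument; compare \cite{DV00}.

\subsection{Structure of the paper}

Section~\ref{sec:pre} fixes the setting. Steps 1 and 2 are carried out in Section~\ref{sec:approx}, and Step 3 in Section~\ref{sec:limit}. No result of \cite{DHW26} is used.

\section{Preliminary}\label{sec:pre}

We write $\int_v$ and $\int_{v,v_*}$ for integrals over $\R^d$ and $\R^{2d}$, and $\langle f,\phi\rangle=\int_vf\phi$. The space $L^1_2$ has norm $\int_v\langle v\rangle^2|f|$, where $\langle v\rangle^2=1+|v|^2$. Constants $C$ depend only on the quantities listed in Theorem~\ref{thm:main}, unless a subscript or the text says otherwise.

\subsection{Assumptions}

\begin{assumption}\label{ass}
\begin{enumerate}
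\item $\sigma\in C^1([0,\infty))$, $\sigma(0)=0$, and $\sigma'$ is bounded.
\item For $1\le k\le K$, the field $G_k\in W^{2,\infty}(\R^{2d};\R^d)$ vanishes for $|v-v_*|>K$ and satisfies
\[
G_k(v,v_*)=-G_k(v_*,v),\qquad (v-v_*)\cdot G_k(v,v_*)=0 .
\]
\item $f_0\in L^1_2$, $f_0\ge0$ and $\cH(f_0)<\infty$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite[Theorem 1.1]{DHW26} imply these. If $m=0$, then $f\equiv0$ is a solution, so we assume $m>0$.

\subsection{Definition of solutions}

Put
\[
\varsigma(r)=\int_0^r\sigma'(s)^2\dd s,\qquad\Sigma(r)=\int_0^r\frac{\sigma(s)}s\dd s .
\]
Let $0\le f\in L^1_2$, and let $\phi\in C^2(\R^d)$ have bounded Hessian. We introduce the fields
\[
U_k(v)=\int_{v_*}G_k\,\sigma(f_*),\qquad Y_k^\phi(v)=\int_{v_*}\tn\phi\cdot G_k\,\sigma(f_*),
\]
noting that $\tn\phi\cdot G_k=(\nabla\phi-(\nabla\phi)_*)\cdot G_k$, and the functionals
\begin{align*}
\cQ(f,\phi)&=\int_{v,v_*}ff_*\Big[a(v-v_*):\nabla^2\phi+b(v-v_*)\cdot\big(\nabla\phi-(\nabla\phi)_*\big)\Big],\\
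\cN_k(f,\phi)&=\frac12\int_{v,v_*}\tn\phi\cdot G_k\,\sigma(f)\sigma(f_*)=\int_v\sigma(f)\,U_k\cdot\nabla\phi,\\
\cC(f,\phi)&=\sum_k\int_v\Big[\varsigma(f)\,\nabla\cdot(Y_k^\phi U_k)-\sigma(f)\sigma'(f)\,Y_k^\phi\,\nabla\cdot U_k\Big],\\
\cJ_k(f)&=-\int_v\Sigma(f)\,\nabla\cdot U_k .
\end{align*}
The two forms of $\cN_k$ agree by the antisymmetry of $G_k$.

\begin{definition}\label{def:sol}
A probabilistic weak solution of \eqref{eq:main} consists of a stochastic basis with the usual conditions, independent Brownian motions $B^1,\dots,B^K$ on it, and a progressively measurable process $f\ge0$ with the following properties. Almost surely, $f\in L^\infty(0,T;L^1_2)$ and $|\cH(f_t)|<\infty$ for a.e.\ $t$. For each $\phi\in C_c^\infty(\R^d)$, the process $\langle f_t,\phi\rangle$ is continuous and adapted, and almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\langle f_t,\phi\rangle=\langle f_0,\phi\rangle+\int_0^t(\cQ+\kappa\eps\,\cC)(f_s,\phi)\dd s+\sqrt\eps\sum_k\int_0^t\cN_k(f_s,\phi)\dd B_s^k .
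\end{equation}
\end{definition}

For $\kappa=1$ this is the definition of \cite{DHW26}. On expanding $U_k$ and $Y_k^\phi$, the two terms of $\cC$ become the triple integrals written there with the kernels $F_4$ and $F_1$.

For a general $0\le f\in L^1$, the dissipation is understood as
\[
\cD(f)=2\int_{v,v_*}\big|a(v-v_*)^{1/2}(\nabla_v-\nabla_{v_*})\sqrt{ff_*}\big|^2 .
\]
The field inside the modulus is a distribution on $\{v\ne v_*\}$, and $\cD(f)=\infty$ if it is not in $L^2$. The map $f\mapsto\sqrt{ff_*}$ is continuous from $L^1$ to $L^2$, so $\cD$ is lower semicontinuous for the $L^1$ norm.

\begin{lemma}\label{lem:cont}
On any set of non-negative functions that is bounded in $L^1_2$, the functionals $\cQ(\cdot,\phi)$, $\cN_k(\cdot,\phi)$, $\cC(\cdot,\phi)$ and $\cJ_k$ are continuous for the $L^1$ norm. The first three are bounded there by a constant times $\|\nabla^2\phi\|_{L^\infty}$, and they vanish for $\phi=1,v_i,|v|^2$. Moreover $|\cJ_k(f)|\le C\|f\|_{L^1}^2$.
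\end{lemma}

\begin{proof}
The kernel of $\cQ$ is bounded by $C\|\nabla^2\phi\|_{L^\infty}\langle v\rangle^{\gamma+2}\langle v_*\rangle^{\gamma+2}$. Since $0\le\gamma+2<2$, a sequence that converges in $L^1$ and is bounded in $L^1_2$ converges in $L^1(\langle v\rangle^{\gamma+2}\dd v)$. This settles $\cQ$.

Each $\beta\in\{\sigma,\sigma\sigma',\varsigma,\Sigma\}$ is continuous with $|\beta(r)|\le Cr$. Hence $f\mapsto\beta(f)$ is continuous in $L^1$, by dominated convergence along subsequences. Since $|v-v_*|\le K$ on the support of $G_k$, both $\tn\phi\cdot G_k$ and its $v$-gradient are bounded by $C\|\nabla^2\phi\|_{L^\infty}$. Thus $\cN_k$, $\cC$ and $\cJ_k$ are sums of integrals of bounded kernels against tensor products of two or three functions $\beta(f)$. This gives their bounds and their continuity.

For $\phi=1,v_i,|v|^2$ we have $\tn\phi=0$. The kernel of $\cQ$ vanishes too, because $\operatorname{tr}a(z)+b(z)\cdot z=0$.
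\end{proof}

\subsection{The state space}

Let $\cP$ be the set of non-negative measures on $\R^d$ with the same mass and momentum as $f_0$ and with second moment at most that of $f_0$. We give $\cP$ the narrow topology, in which it is compact and metrisable by Prokhorov's theorem. We identify a density with its measure, and set $\cH=\infty$ on measures without a density.

On $\cP$, the functional $\cH$ differs from the relative entropy with respect to $e^{-|v|}\dd v$ by the continuous functional $\mu\mapsto\int|v|\dd\mu$. It is therefore lower semicontinuous, and the sets
\[
\cP_L=\{f\in\cP:\cH(f)\le L\}
\]
are compact. The inequality $-r\log r\le|v|r+e^{-|v|}$ gives a constant $C_0=C_0(d,f_0)$ such that
\begin{equation}\label{eq:LlogL}
0\le\int_vf|\log f|\le\cH(f)+C_0\qquad\text{for all densities }f\in\cP .
\end{equation}

Let $\rho_\delta$, $0<\delta\le1$, be standard mollifiers supported in $\{|v|\le\delta\}$. By Scheff\'e's lemma, $\mu\mapsto\rho_\delta*\mu$ is continuous from $\cP$ to $L^1$. Letting $\delta\to0$ shows that the inclusion of $\bigcup_L\cP_L$ in $L^1$ is a Borel map. So all the functionals above are Borel on $\bigcup_L\cP_L$, and a continuous adapted $\cP$-valued process with finite entropy is progressively measurable in $L^1$.

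The next lemma supplies both lower bounds that we need.

\begin{lemma}\label{lem:pos}
Let $\Lambda$ be a compact metric space and let $g:\Lambda\times\R^d\to[0,\infty)$ be continuous, with $g(\lambda,\cdot)>0$ a.e.\ for every $\lambda$. Then for each $L$ there is $c>0$ such that $\int_vg(\lambda,v)f(v)\ge c$ for all $\lambda\in\Lambda$ and $f\in\cP_L$.
\end{lemma}

\begin{proof}
The function $(\lambda,f)\mapsto\int_v\min\{g(\lambda,v),1\}f(v)$ is continuous on the compact set $\Lambda\times\cP_L$. It is positive because each $f\in\cP_L$ is a density of mass $m>0$.
\end{proof}

\section{Existence of a maximum-entropy approximation}\label{sec:approx}

For $n\ge1$, let $V_n$ be the finite-dimensional space of functions
\[
\psi(v)=\alpha+\xi\cdot v-\theta|v|^2+p(v)e^{-|v|^2/2},
\]
where $\alpha,\theta\in\R$, $\xi\in\R^d$, and $p$ is a polynomial of degree at most $n$. These functions are real analytic and have bounded Hessians. Since the last term is bounded, $e^\psi$ is integrable exactly when $\psi$ lies in the open half-space $\Theta_n=\{\theta>0\}$. We aim at the following statement.

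\begin{proposition}\label{prop:approx}
For each $n$ there are a stochastic basis, a $K$-dimensional Brownian motion $B^n$, and a continuous adapted $\Theta_n$-valued process $\psi^n$ with the following properties. The process $f^n=e^{\psi^n}$ takes values in $\cP$, the pair $(f^n,B^n)$ satisfies \eqref{eq:weak} for every $\phi\in V_n$, and almost surely, for all $t\in[0,T]$,
\begin{equation}\label{eq:ent-n}
\cH(f^n_t)+\int_0^t\cD(f^n_s)\dd s\le\cH(f_0)+C\kappa\eps m^3t+\sqrt\eps\sum_k\int_0^t\cJ_k(f^n_s)\dd B^{n,k}_s .
\end{equation}
\end{proposition}

We fix $n$ and omit it from the notation until the end of the section.

\subsection{The exponential family}

For $\psi\in\Theta$, let $X(\psi)\in V^*$ be the moment functional $\phi\mapsto\langle e^\psi,\phi\rangle$.

\begin{lemma}\label{lem:family}
\begin{enumerate}
\item The map $X$ is a smooth diffeomorphism from $\Theta$ onto an open set $\cO\subset V^*$. For $x=X(\psi)$ and $f=e^\psi$, put $\eta(x)=\int_v(f\log f-f)$. Then $\eta$ is smooth on $\cO$, and for $y\in V^*$,
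\begin{equation}\label{eq:legendre}
D\eta(x)[y]=y(\psi),\qquad D^2\eta(x)[y,y]=\sup\Big\{y(\phi)^2:\phi\in V,\ \int_vf\phi^2\le1\Big\}.
\end{equation}
\item For each $L$, the set $\{\psi\in\Theta:e^\psi\in\cP_L\}$ has compact closure in $\Theta$.
\item There is $\psi_0\in\Theta$ with $\langle e^{\psi_0},\phi\rangle=\langle f_0,\phi\rangle$ for all $\phi\in V$ and $\cH(e^{\psi_0})\le\cH(f_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(\psi)=\int_ve^\psi$. This function is finite and smooth on $\Theta$, infinite elsewhere, and lower semicontinuous on $V$ by Fatou's lemma.

(1) On the convex set $\Theta$ we have $DZ=X$, and $D^2Z(\psi)[\phi,\phi]=\int_ve^\psi\phi^2$ is positive definite. So $X$ is injective with invertible derivative. The function $\eta(x)=x(\psi)-Z(\psi)$ is the Legendre transform of $Z$. Hence $D\eta(x)=\psi$ and $D^2\eta(x)=D^2Z(\psi)^{-1}$, which is \eqref{eq:legendre}.

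(2) Fix a norm on $V$. A non-zero analytic function vanishes only on a null set. Lemma~\ref{lem:pos}, with $\Lambda$ the unit sphere of $V$ and $g(\psi,v)=|\psi(v)|$, therefore gives $c>0$ such that
\begin{equation}\label{eq:norm}
c\|\psi\|\le\int_vf|\psi|\qquad\text{for all }\psi\in V,\ f\in\cP_L .
\end{equation}
If $f=e^\psi\in\cP_L$, the right-hand side is at most $L+C_0$ by \eqref{eq:LlogL}. So the set is bounded. Its limit points satisfy $Z\le m$ and hence lie in $\Theta$.

(3) For $r\ge0$ and $s\in\R$ we have $e^s-rs\ge r|s|-2r\log^+(2r)$. This is clear for $s\le0$, and for $s>0$ it follows from Young's inequality $2rs\le e^s+2r\log(2r)-2r$. With \eqref{eq:norm} for $f=f_0$, we obtain
\[
Z(\psi)-\langle f_0,\psi\rangle\ge c\|\psi\|-2\int_vf_0\log^+(2f_0).
\]
The left-hand side thus attains its minimum at some $\psi_0$, necessarily in the open set $\Theta$. Its derivative vanishes there, which is the moment identity. Taking $\phi=\psi_0$ and $\phi=1$ in that identity gives
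\[
\cH(f_0)-\cH(e^{\psi_0})=\int_vf_0\log\frac{f_0}{e^{\psi_0}}\ge\int_v(f_0-e^{\psi_0})=0 .\qedhere
\]
\end{proof}

\subsection{Entropy dissipation estimates}

\begin{lemma}\label{lem:entropy}
Let $\psi\in\Theta$, suppose that $f=e^\psi$ has mass $m$, and put $R_k=\nabla\cdot(\sigma(f)U_k)$. Then $\cN_k(f,\phi)=-\int_vR_k\phi$ for $\phi\in V$, and
\[
\cQ(f,\psi)=-\cD(f),\qquad\cN_k(f,\psi)=\cJ_k(f),\qquad\cC(f,\psi)\le-\sum_k\int_v\frac{R_k^2}f+Cm^3 .
\]
\end{lemma}

\begin{proof}
The density $f$ is smooth and positive with Gaussian decay, and $\nabla\psi$ grows at most linearly. Also $a\in W^{1,1}_{\rm loc}$ and $\|U_k\|_{W^{2,\infty}}\le Cm$, so that $|R_k|\le C_\psi\langle v\rangle f$. These facts justify all the integrations by parts below.

The formula for $\cN_k(f,\phi)$ is one integration by parts. Since $\sigma(f)\nabla\psi=\nabla\Sigma(f)$, we also have $\cN_k(f,\psi)=\int_vU_k\cdot\nabla\Sigma(f)=\cJ_k(f)$. Integrating by parts in $v$ and then symmetrising in $(v,v_*)$ gives
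\[
\cQ(f,\psi)=-\int_{v,v_*}ff_*\,\nabla\psi\cdot a(v-v_*)\big(\nabla\psi-(\nabla\psi)_*\big)=-\cD(f).
\]

We turn to $\cC$. The chain rule gives $\sigma'(f)R_k=U_k\cdot\nabla\varsigma(f)+\sigma(f)\sigma'(f)\nabla\cdot U_k$, whence
\begin{equation}\label{eq:C}
\cC(f,\phi)=-\sum_k\int_v\sigma'(f)\,Y_k^\phi R_k .
\end{equation}
Using $\sigma(f)\nabla\psi=\nabla\Sigma(f)$ in the variable $v_*$, we find
\[
Y_k^\psi=U_k\cdot\nabla\psi+W_k,\qquad W_k=\int_{v_*}(\nabla_{v_*}\cdot G_k)\,\Sigma(f_*),\qquad\|W_k\|_{W^{1,\infty}}\le Cm .
\]
Since $\sigma'(f)U_k\cdot\nabla\psi=(R_k-\sigma(f)\nabla\cdot U_k)/f$, it follows that
\[
\cC(f,\psi)=-\sum_k\int_v\frac{R_k^2}f+\sum_k\int_vR_k\Big(\frac{\sigma(f)}f\,\nabla\cdot U_k-\sigma'(f)\,W_k\Big).
\]
Each term of the last sum is a difference of two integrals $\int_vR_k\,\beta(f)\,q$, where $\beta$ is continuous, $|\beta|\le C$ and $\|q\|_{W^{1,\infty}}\le Cm$. With $\hat\beta(r)=\int_0^r\beta\sigma'$, such an integral equals
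\[
\int_v\Big[\beta(f)\sigma(f)\,q\,\nabla\cdot U_k-\hat\beta(f)\,\nabla\cdot(qU_k)\Big].
\]
As $|\beta\sigma|(r)+|\hat\beta(r)|\le Cr$, this is at most $Cm^3$ in absolute value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

\noindent\textbf{Step 1: A local solution.}
Consider the following equation for an $\cO$-valued process $x_t$, in which $f_t=\exp X^{-1}(x_t)$:
\begin{equation}\label{eq:sde}
\mathrm dx_t=(\cQ+\kappa\eps\,\cC)(f_t,\cdot)\dd t+\sqrt\eps\sum_k\cN_k(f_t,\cdot)\dd B^k_t,\qquad x_0=X(\psi_0).
\end{equation}
Its coefficients are continuous by Lemma~\ref{lem:cont}, because $\psi\mapsto e^\psi$ is continuous from $\Theta$ to $L^1_2$.

A stochastic differential equation on a Euclidean space with continuous coefficients has a weak solution, from any starting point, up to an explosion time $\zeta>0$; if $\zeta<\infty$, the solution leaves every compact set as $t\uparrow\zeta$ \cite[Chapter IV, Theorem 2.3]{IW89}. This applies to \eqref{eq:sde}. Indeed, $\cO$ is diffeomorphic to an open half-space, hence to a Euclidean space, and a smooth change of variables keeps the coefficients continuous.

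On $[0,\zeta)$, equation \eqref{eq:sde} says that \eqref{eq:weak} holds for all $\phi\in V$. Taking $\phi=1,v_i,|v|^2$ shows that $f_t\in\cP$. In particular $\eta(x_t)=\cH(f_t)-m$.

\medskip
\noindent\textbf{Step 2: The entropy inequality.}
By \eqref{eq:legendre}, the identity $\cN_k(f,\phi)=-\int_vR_k\phi$ and the Cauchy--Schwarz inequality,
\[
D^2\eta(x)\big[\cN_k(f,\cdot),\cN_k(f,\cdot)\big]\le\int_v\frac{R_k^2}f .
\]
We apply It\^o's formula to $\eta(x_t)$ and use Lemma~\ref{lem:entropy}. The martingale part is $\sqrt\eps\sum_k\int\cJ_k(f_s)\dd B^k_s$, and the drift is at most
\[
-\cD(f_t)-\Big(\kappa-\frac12\Big)\eps\sum_k\int_v\frac{R_k^2}{f_t}+C\kappa\eps m^3 .
\]
Since $\kappa\ge\frac12$ and $\cH(e^{\psi_0})\le\cH(f_0)$, inequality \eqref{eq:ent-n} holds on $[0,\zeta)$.

\medskip
\noindent\textbf{Step 3: No explosion.}
The integrands $\cJ_k(f_s)$, extended by zero for $s\ge\zeta$, are bounded by $Cm^2$. So the stochastic integral in \eqref{eq:ent-n} is almost surely bounded on $[0,T]$, and $\cH(f_t)$ is almost surely bounded above on $[0,\zeta\wedge T)$. By Lemma~\ref{lem:family}(2), $x_t$ stays in a compact subset of $\cO$ during this time. Hence $\zeta>T$ almost surely.\qed

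\section{Passage to the limit in the \texorpdfstring{$L^1$}{L1}-framework}\label{sec:limit}

\subsection{Compactness and tightness results}

The first two lemmas are deterministic.

\begin{lemma}\label{lem:grad}
For all $L\in\R$ and $R>0$ there is a constant $C_{L,R}$, depending also on $f_0$ but not on $n$, such that every $f=e^\psi\in\cP_L$ with $\psi\in\Theta_n$ satisfies
\[
\int_{|v|\le R}|\nabla f|\le C_{L,R}\big(1+\cD(f)\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde a(z)=e^{-|z|^2}(|z|^2\,\mathrm{Id}-z\otimes z)$. This is a Schwartz function, and $0\le\tilde a\le a$ because $e^{-r^2}\le r^\gamma$. We replace $a$ by $\tilde a$ in $\cD$, expand the square, and integrate the cross term by parts in $v$ and $v_*$:
\[
\cD(f)\ge\int_vf\,\nabla\psi\cdot(\tilde a*f)\nabla\psi+\int_{v,v_*}ff_*\sum_{i,j}(\partial_i\partial_j\tilde a_{ij})(v-v_*).
\]
The last integral is at most $Cm^2$ in absolute value.

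For a unit vector $e$, the function $v_*\mapsto e\cdot\tilde a(v-v_*)e$ vanishes only on the line $v+\R e$, which is a null set since $d\ge2$. Lemma~\ref{lem:pos}, with $\lambda=(v,e)$, gives $\tilde a*f\ge c\,\mathrm{Id}$ on $\{|v|\le R\}$, uniformly in $f\in\cP_L$. Therefore $c\int_{|v|\le R}f|\nabla\psi|^2\le\cD(f)+Cm^2$. The claim follows from $|\nabla f|\le f+f|\nabla\psi|^2$.
\end{proof}

\begin{lemma}\label{lem:strong}
Let $f^n\to f$ in $C([0,T];\cP)$. Suppose that $f^n_t\in\cP_L\cap\exp\Theta_n$ for all $n$ and $t$, and that $\int_0^T\cD(f^n_t)\dd t\le L$. Then $f_t\in\cP_L$ for all $t$, and $f^n\to f$ in $L^1((0,T)\times\R^d)$. Moreover, for all $t\in[0,T]$,
\[
\cH(f_t)+\int_0^t\cD(f_s)\dd s\le\liminf_{n\to\infty}\Big(\cH(f^n_t)+\int_0^t\cD(f^n_s)\dd s\Big).
\]
\end{lemma}

\begin{proof}
We have $f_t\in\cP_L$ because $\cP_L$ is closed. For $R>1$, we use Lemma~\ref{lem:grad} on $\{|v|\le R\}$ and the energy bound outside this ball:
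\[
\int_0^T\|f^n_t-\rho_\delta*f^n_t\|_{L^1}\dd t\le\delta\,C_{L,R+1}(T+L)+\frac{2T\|f_0\|_{L^1_2}}{(R-1)^2}.
\]
So $\rho_\delta*f^n-f^n\to0$ in $L^1((0,T)\times\R^d)$ as $\delta\to0$, uniformly in $n$. In the same space, $\rho_\delta*f^n\to\rho_\delta*f$ for fixed $\delta$, and $\rho_\delta*f\to f$ as $\delta\to0$. This proves the strong convergence.

For the last claim, take a subsequence that realises the lower limit and along which $f^n_s\to f_s$ in $L^1$ for a.e.\ $s$. Then apply Fatou's lemma and the lower semicontinuity of $\cH$ and $\cD$.
\end{proof}

Let $(h_j)_{j\ge1}$ enumerate the functions $v^\nu e^{-|v|^2/2}$, where $\nu$ is a multi-index. Each $h_j$ lies in $V_n$ for large $n$. Their span is that of the Hermite functions, which is dense in the Schwartz space \cite[Theorem V.13]{RS80}. In particular, the $h_j$ separate the points of $\cP$.

For the processes of Proposition~\ref{prop:approx}, set
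\[
I^0_k=\cJ_k,\qquad I^j_k=\cN_k(\cdot,h_j)\ \ (j\ge1),\qquad M^{n,j}_t=\sum_k\int_0^tI^j_k(f^n_s)\dd B^{n,k}_s .
\]
The proposition then states that
\begin{gather}
\langle f^n_t,h_j\rangle=\langle f_0,h_j\rangle+\int_0^t(\cQ+\kappa\eps\,\cC)(f^n_s,h_j)\dd s+\sqrt\eps\,M^{n,j}_t\qquad\text{if }h_j\in V_n,\label{eq:weak-j}\\
\cH(f^n_t)+\int_0^t\cD(f^n_s)\dd s\le\cH(f_0)+C\kappa\eps m^3t+\sqrt\eps\,M^{n,0}_t .\label{eq:ent-j}
\end{gather}

\begin{lemma}\label{lem:tight}
The laws of $\Xi^n=(f^n,B^n,(M^{n,j})_{j\ge0})$ are tight on the Polish space $C([0,T];\cP\times\R^K\times\R^{\mathbb N})$.
\end{lemma}

\begin{proof}
The map $\mu\mapsto(\langle\mu,h_j\rangle)_j$ is a homeomorphism from the compact set $\cP$ onto a closed subset of $\R^{\mathbb N}$. It therefore suffices to prove tightness of each real coordinate.

By Lemma~\ref{lem:cont}, $I^j_k$ is bounded on the densities in $\cP$. The Burkholder--Davis--Gundy inequality gives $\E|M^{n,j}_t-M^{n,j}_s|^4\le C_j|t-s|^2$, uniformly in $n$. The integrand in \eqref{eq:weak-j} is bounded too, so $\langle f^n,h_j\rangle$ obeys an estimate of the same form for all but finitely many $n$. The initial values are bounded, and Kolmogorov's tightness criterion applies.
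\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\textbf{Step 1: Skorokhod representation.}
By Lemma~\ref{lem:tight} and Skorokhod's theorem, after passing to a subsequence and changing the probability space we may assume that
\[
\Xi^n\to\Xi=(f,B,(M^j)_{j\ge0})\qquad\text{almost surely in }C([0,T];\cP\times\R^K\times\R^{\mathbb N}).
\]
Relations \eqref{eq:weak-j} and \eqref{eq:ent-j} are Borel conditions on the path $\Xi^n$, as is the fact that $f^n$ stays in the image under $\exp$ of a compact subset of $\Theta_n$. They therefore remain valid. Since $f_t\in\cP$ for every $t$, we already have \eqref{eq:cons}.

\medskip
\noindent\textbf{Step 2: Strong convergence.}
Fix a sample point at which all of the above holds. The paths $M^{n,0}$ converge uniformly, so they are uniformly bounded. By \eqref{eq:ent-j} and \eqref{eq:LlogL}, Lemma~\ref{lem:strong} applies with some $L$ depending on the sample point. Hence every $f_t$ is a density of finite entropy, \eqref{eq:ent} holds for all $t$ with $M=M^0$, and $f^n\to f$ in $L^1((0,T)\times\R^d)$.

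By Lemma~\ref{lem:cont} and bounded convergence,
\begin{equation}\label{eq:conv}
F(f^n)\to F(f)\quad\text{in }L^2(0,T),\qquad\text{for }F=I^j_k,\ \cQ(\cdot,h_j),\ \cC(\cdot,h_j).
\end{equation}
In particular, \eqref{eq:weak-j} passes to the limit for every $j\ge1$ and every $t$.

\medskip
\noindent\textbf{Step 3: Identification of the martingales.}
Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $\Xi$. Let $N^n$ be any one of the processes
\begin{gather*}
B^{n,k}_t,\qquad M^{n,j}_t,\qquad B^{n,k}_tB^{n,l}_t-\delta_{kl}t,\\
M^{n,j}_tB^{n,k}_t-\int_0^tI^j_k(f^n_s)\dd s,\qquad(M^{n,j}_t)^2-\sum_k\int_0^tI^j_k(f^n_s)^2\dd s,
\end{gather*}
and let $N$ be the same expression formed from $\Xi$. By equality of laws,
\[
\E\big[\Phi(\Xi^n|_{[0,s]})(N^n_t-N^n_s)\big]=0
\]
for $s\le t$ and every bounded continuous $\Phi$. The variables $N^n_t$ are bounded in $L^2(\Omega)$, and they converge almost surely to $N_t$ by \eqref{eq:conv}. So the identity passes to the limit, and $N$ is a continuous $(\mathcal F_t)$-martingale.

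By L\'evy's theorem, $B$ is an $(\mathcal F_t)$-Brownian motion. We have also found that
\[
[M^j,B^k]_t=\int_0^tI^j_k(f_s)\dd s,\qquad[M^j]_t=\sum_k\int_0^tI^j_k(f_s)^2\dd s .
\]
Consequently the martingale $M^j-\sum_k\int_0^\cdot I^j_k(f_s)\dd B^k_s$ has zero quadratic variation, and so it vanishes. For $j=0$ we also get $[M^0]_t\le Cm^4t$.

\medskip
\noindent\textbf{Step 4: Conclusion.}
Steps 2 and 3 give \eqref{eq:weak} for all $\phi$ in the span of the $h_j$. At $t=0$ this shows that the process starts from $f_0$. Any $\phi\in C_c^\infty(\R^d)$ is a limit of such functions in $W^{2,\infty}$. By Lemma~\ref{lem:cont} and Doob's inequality, each term of \eqref{eq:weak} then converges in $L^2(\Omega;C([0,T]))$, so \eqref{eq:weak} holds for $\phi$.

Finally, $f$ is a continuous adapted $\cP$-valued process with finite entropy. It is therefore progressively measurable in $L^1$ and meets the remaining requirements of Definition~\ref{def:sol}.\qed

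\appendix

\section{Stratonovich-to-It\^o conversion}\label{app}

This formal computation only explains the parameter $\kappa$ and is not used in the proof. The $k$-th noise coefficient in \eqref{eq:main} is $-\sqrt\eps R_k$, and its pairing with $\phi$ is $\sqrt\eps\,\cN_k(f,\phi)$. Since $\tn\phi\cdot G_k$ is symmetric in $(v,v_*)$, the derivative of $\cN_k(\cdot,\phi)$ at $f$ in the direction $h$ is $\int_v\sigma'(f)Y_k^\phi h$. By \eqref{eq:C}, the Stratonovich correction tested against $\phi$ is
\[
-\frac\eps2\sum_k\int_v\sigma'(f)Y_k^\phi R_k=\frac\eps2\,\cC(f,\phi).
\]
This is the case $\kappa=\frac12$. The It\^o equation and the weak formulation stated in \cite{DHW26} carry twice this term, which is the case $\kappa=1$.

\end{document}
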